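\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{define}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\Imag}{\operatorname{Im}}

\title{Long slopes and non-geodesic cores}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we construct one-cusped hyperbolic 3--manifolds whose slopes are all arbitrarily long, but which have a Dehn filling whose core is not isotopic to a geodesic. Thus normalized length cannot be replaced by length in the cone deformation theorem of Hodgson and Kerckhoff, contrary to their expectation. We also show that one filling along an arbitrarily long slope can change the geometry of a piece of a manifold by any prescribed quasiconformal deformation. Finally, we find non-geodesic cores among the crossing circles of generalized augmented links.
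\end{abstract}
\maketitle

\section{Introduction}

A slope $s$ on a cusp of a hyperbolic 3--manifold $M$ has a length $\ell(s)$, measured on the boundary of a maximal cusp. This number says a good deal about the Dehn filling $M(s)$. If $\ell(s)>6$, then $M(s)$ is hyperbolic, by the 6--Theorem \cite{agol, lackenby} and geometrization. If $\ell(s)>2\pi$, then $M(s)$ has a negatively curved metric in which the core of the filling solid torus is a geodesic \cite{bh}. The ratio of the volumes of $M(s)$ and $M$ tends to $1$ as $\ell(s)$ grows, uniformly in $M$ \cite{fkp}; see also \cite{viaggi}.

In applications one often needs more. For example, Purcell \cite{purcell:slope} estimates slope lengths on generalized augmented links, and transfers the estimates to knots using Thurston's theorem that high Dehn fillings are geometrically close to the unfilled manifold \cite{thurston}. In Thurston's theorem, the meaning of ``high'' depends on the manifold. It is natural to hope for a geometric form of the 6--Theorem, in which it is enough for the slope to be longer than a universal constant.

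We show that there is no such theorem. The length of a slope controls neither the position of the core nor the geometry away from it.

\subsection{Cores}

The \emph{normalized length} of $s$ is $\ell(s)/\sqrt{A}$, where $A$ is the area of the cusp torus. Hodgson and Kerckhoff \cite{hk:univ} proved that if $M$ has one cusp and $s$ has normalized length at least $7.515$, then $M$ can be deformed to $M(s)$ through hyperbolic cone manifolds, with cone angle along the core increasing from $0$ to $2\pi$. In particular, the core is a geodesic of $M(s)$. They remarked that the need for normalized length, rather than length, ``is probably not necessary, but is an artifact of the proof'' \cite[Section 1]{hk:univ}.

For the hyperbolicity of $M(s)$, geometrization proved them right. For the deformation itself, we prove the opposite. Theorem \ref{thm:core} states that \emph{for every $L$ there is a one-cusped hyperbolic 3--manifold $M$, all of whose slopes have length greater than $L$, with a hyperbolic Dehn filling whose core is not isotopic to a geodesic.} No cone deformation along the core can reach this filling. In Theorem \ref{thm:link} we find the same behavior in the 3--sphere, by filling several cusps of a generalized augmented link.

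\subsection{Geometry away from the core}

Brock and Bromberg \cite{bb} used cone deformations to prove bilipschitz bounds on the change in the thick part under drilling. Futer, Purcell, and Schleimer \cite{fps} gave effective bounds for drilling and filling, in terms of core length and normalized length. Hamenst\"adt and J\"ackel \cite{hj} proved a filling theorem by perturbation methods, for slopes that are long on the boundary of the thin part. Such slopes again have large normalized length.

Under a hypothesis on $\ell(s)$ alone, there are no bounds of this kind. Let $N$ be a geometrically finite manifold of infinite volume without rank one cusps, and let $N'$ be any quasiconformal deformation of $N$. Theorem \ref{thm:any} states that \emph{there are finite volume manifolds $M_n$ and slopes $s_n$, with $\ell(s_n)\to\infty$, such that $M_n$ converges geometrically to $N$, while the same part of $M_n(s_n)$ converges to $N'$.} For instance, one long filling can change the shape of a second cusp from nearly any given shape to nearly any other.

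\subsection{The construction}

We first work in infinite volume, where a hyperbolic structure is determined by its conformal boundary. By Klein combination \cite{maskit}, one can drill a small arc near infinity, creating a rank one cusp with meridian of length $L$, without changing the metric elsewhere. This changes the conformal structure on a small disk by a nearly constant Beltrami coefficient. Its size is of order $L^{-2}$, and we may choose its direction. We cover almost all of the boundary with such disks, and then repeat at ever smaller scales. The meridians stay long, while the changes accumulate. In this way we can steer the filled manifold to any point of its deformation space.

We then join the arcs into one, and pass to finite volume using circle packings. The idea of this last step is due to Brooks \cite{brooks}. It was used to produce long slopes by Hoffman and Purcell \cite{hp}, and to prescribe geometric limits by Fuchs, Purcell, and Stewart \cite{fups}. Here one packing must approximate two structures at once, so we use hexagonal refinement, following Rodin and Sullivan \cite{rs} and Bowers and Stephenson \cite{bs}. A different accumulation of small distortions, inside a Margulis tube, appears in \cite{hj}, where it gives pinched metrics that are far from hyperbolic ones.

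\subsection{Organization}

Section \ref{sec:pairs} sets up a language for following a drilled and a filled manifold together. Section \ref{sec:arcs} carries out the construction in infinite volume, and Section \ref{sec:packing} passes to finite volume. The main theorems are deduced in Section \ref{sec:main}.

\section{Drilled and filled manifolds}\label{sec:pairs}

\subsection{Kleinian manifolds}

All 3--manifolds are connected and oriented. Bilipschitz constants refer to Riemannian metrics. We use coordinates $(z,y)$ on upper half space $\HH^3$, and write $B=\HH^3\cup\widehat{\CC}$.

For $N=\HH^3/\Gamma$ with domain of discontinuity $\Omega$, the \emph{Kleinian manifold} is $\overline N=(\HH^3\cup\Omega)/\Gamma$, and the \emph{conformal boundary} is $\partial N=\Omega/\Gamma$. Recall that $N$ is \emph{geometrically finite} if $\overline N$ is compact apart from finitely many cusp ends. Suppose a rank one cusp of such a manifold is generated by $z\mapsto z+1$. Then the finite limit points lie in a horizontal strip, and for large $h$ the half planes $\pm\Imag z>h$ project to neighborhoods of two punctures of $\partial N$. The end of $\overline N$ is the product of a punctured disk and an interval, like the end created by removing a properly embedded arc.

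We use the following standard facts \cite{ab, aim, marden}; for the bilipschitz extension, see \cite[Appendix B]{mcmullen}.

\begin{theorem}\label{thm:qc}
Let $N=\HH^3/\Gamma$ be geometrically finite, of infinite volume. Then the limit set has measure zero, and the following hold.
\begin{enumerate}
\item A $K$--quasiconformal homeomorphism from $\partial N$ to a Riemann surface is induced by a $K$--quasiconformal map $\Psi$ of $\widehat\CC$ conjugating $\Gamma$ to a geometrically finite group. The map $\Psi$ extends to an equivariant homeomorphism of $B$ that is a $K^{3/2}$--bilipschitz diffeomorphism of $\HH^3$.
\item If a homeomorphism from $\overline N$ to another Kleinian manifold is $K$--quasiconformal on $\partial N$, then its lift to $\Omega$ extends to such a map $\Psi$.
\item If Beltrami coefficients $\mu_n$ on a surface of finite type satisfy $\sup_n\|\mu_n\|_\infty<1$ and converge almost everywhere to $\mu$, then $[\mu_n]\to[\mu]$ in Teichm\"uller space. On $\widehat\CC$, the normalized quasiconformal maps converge uniformly.
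\end{enumerate}
\end{theorem}

Call a sequence of quasiconformal deformations $N_n$ of $N$ \emph{vanishing} if the Beltrami coefficients are as in (3), with $\mu=0$. Then the normalized conjugacies $\Psi_n$ converge uniformly to the identity. By (3) and (1), there are also diffeomorphisms $N\to N_n$, in the given homotopy classes, whose bilipschitz constants tend to $1$ and whose lifts converge to the identity on compact sets.

\subsection{Pairs}

\begin{define}
A \emph{pair} $\Pi=(N,N',\ba,f)$ consists of geometrically finite manifolds $N$ and $N'$, where $N'$ has no rank one cusps, a compact properly embedded 1--manifold $\ba\subset\overline{N'}$, and an orientation preserving homeomorphism
\[
f\colon \overline N\to\overline{N'}-\ba .
\]
We consider two kinds. In an \emph{infinite pair}, the volumes are infinite and $\ba$ is a possibly empty union of arcs. In a \emph{finite pair}, the volumes are finite and $\ba$ is a link whose components have loxodromic holonomy in $N'$. An infinite pair is \emph{conformal} if $f$ is conformal on $\partial N$.
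\end{define}

In an infinite pair, the meridians of the arcs generate the rank one cusps of $N$. In a finite pair, $N'$ is the Dehn filling of $N$ along the meridians of $\ba$.

We fix a number $L>0$ from now on.

\begin{define}
A pair is \emph{long} if the cusps of $N$ corresponding to $\ba$ have disjoint embedded horoball neighborhoods, on whose boundaries every essential closed curve has length greater than $L$.
\end{define}

Next we describe the obstruction to making $\ba$ geodesic. A lift of a component of $\ba$ to the universal cover, together with its endpoints at infinity, is a compact arc $\alpha\subset B$. Let $\alpha^*$ be the geodesic with the same endpoints, including those endpoints.

\begin{define}\label{def:entangled}
A pair is \emph{entangled} if there are lifts $\alpha_1,\alpha_2$ and a loop $\beta\subset\widehat\CC$, missing their endpoints, such that:
\begin{enumerate}
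\item[(E1)] $\beta$ is null-homotopic in $B-(\alpha_1\cup\alpha_2)$;
\item[(E2)] $\alpha_1^*$ and $\alpha_2^*$ are disjoint, and $\beta$ is not null-homotopic in $B-(\alpha_1^*\cup\alpha_2^*)$.
\end{enumerate}
For an infinite pair, we also require $\beta$ to lie in the domain of discontinuity $\Omega'$ of $N'$.
\end{define}

The null-homotopy in (E1) has compact image. Hence it can be pushed to meet $\widehat\CC$ only along $\beta$, and (E1) remains true if each $\alpha_i$ is replaced by an arc in a small Euclidean neighborhood of it. Condition (E2) involves only $\beta$ and the four endpoints, and survives small perturbations of these.

\begin{define}
A sequence of pairs $\Pi_n=(N_n,N_n',\ba_n,f_n)$ \emph{approximates} $\Pi$ if the following hold.
\begin{enumerate}
\item[(A1)] Let $Z\subset N$ and $Z'\subset N'$ be compact submanifolds with $f(Z)\subset Z'$. For large $n$ there are embeddings $\iota_n\colon Z\to N_n$ and $\iota_n'\colon Z'\to N_n'$, with bilipschitz constants tending to $1$, such that $f_n\iota_n$ and $\iota_n'f$ are homotopic in $N_n'$.
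\item[(A2)] If $\Pi$ is long, so is $\Pi_n$ for large $n$.
\item[(A3)] If $\Pi$ is entangled, so is $\Pi_n$ for large $n$.
\end{enumerate}
\end{define}

By a diagonal argument, approximation is transitive.

\begin{lemma}\label{lem:deform}
Let $\Pi$ be an infinite pair. Apply vanishing sequences of deformations to $N$ and $N'$, and transport $\ba$ and $f$ by homeomorphisms of Kleinian manifolds that induce these deformations. The resulting pairs approximate $\Pi$.
\end{lemma}

\begin{proof}
Condition (A1) follows from the remarks after Theorem \ref{thm:qc}.

For (A2), normalize a meridian in the group of $N$ to be $P(z)=z+1$. Let $P'$ be any meridian with fixed point $p\neq\infty$. Write $P'=\gamma P\gamma^{-1}$, where $\gamma\in \mathrm{SL}(2,\CC)$ has lower left entry $c$. Then
\[
|P'(\infty)-p|=|c|^{-2}.
\]
The horoballs at $\infty$ and $p$ on which $P$ and $P'$ translate by $\lambda$ have height $1/\lambda$ and diameter $\lambda/|c|^2$, respectively. Thus $\Pi$ is long exactly when
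\[
\sup_{P'}|P'(\infty)-p|<L^{-2}
\]
for each of the finitely many cusps we may put at infinity. The points $p$ and $P'(\infty)$ are limit points. Normalized to fix $0,1,\infty$, the conjugacies commute with $P$, so they converge uniformly to the identity on a strip containing the finite limit points. The inequality therefore persists.

For (A3), lift the homeomorphism $\overline{N'}\to\overline{N_n'}$ to $\HH^3\cup\Omega'$. It carries $\alpha_1$, $\alpha_2$, $\beta$, and the null-homotopy to data satisfying (E1). The images of $\beta$ and of the endpoints converge to the originals, so (E2) holds for large $n$.
\end{proof}

\section{Arcs with long meridians}\label{sec:arcs}

In an arbitrary pair, the geometries of $N$ and $N'$ are unrelated. In this section we show that every infinite pair is nevertheless approximated by conformal ones.

\subsection{Adding one arc}

A round disk in $\widehat\CC$ bounds a half space in $\HH^3$. We call its closure in $B$ the \emph{half ball} over the disk.

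\begin{lemma}\label{lem:cell}
Let $N$ be geometrically finite. Suppose the disk $D=\{|z|\le1\}$ lies in $\Omega$ and is disjoint from its translates, and let $t\in\CC$ satisfy $0<|t|\le 1/2$. Then the half ball over $D$ can be replaced by a new piece, giving a geometrically finite manifold $N_1$ with the following properties.
\begin{enumerate}
\item There is a homeomorphism $\overline{N_1}\to\overline N-b$, equal to the identity outside the new piece, where $b$ is an unknotted arc in the half ball with both ends in $D$.
\item The new piece contains a horoball neighborhood of the new cusp on which the meridian of $b$ has length $\pi/(2|t|)$.
\item Under the homeomorphism, the conformal structure of $\partial N_1$ is given by a Beltrami coefficient $\nu$ that vanishes off $D$ and satisfies $|\nu+t^2/3|\le|t|^4$ on $D$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $w=1/z$, and let $V$ be the quotient of $\HH^3$ by $w\mapsto w+\pi/t$. Then $\overline V$ is a ball minus an unknotted arc. Since $\pi/|t|>2$, the half ball over $\{|w|\le1\}$ embeds in $\overline V$. Cut it off, cut the half ball over $D$ off $\overline N$, and glue the remaining pieces along the hemisphere over the unit circle. This is a Klein combination, and it gives a geometrically finite manifold as in (1). The horoball of height $2$ over the $w$--plane misses the half ball we cut off, which gives (2).

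The function $t\cot(tw)$ identifies $\partial V$ conformally with $\widehat\CC-\{\pm it\}$. Write it as $1/w+q(w)$, where
\[
q(w)=-\frac{t^2w}{3}-\frac{t^4w^3}{45}-\cdots .
\]
On $|w|\le 1$ we have $|q'(w)+t^2/3|\le|t|^4$. Define
\[
F(z)=\begin{cases} z+q(1/z), & |z|\ge1,\\ z+q(\bar z), & |z|\le 1.\end{cases}
\]
This differs from the identity by a map with Lipschitz constant less than $1$, so it is a bilipschitz homeomorphism of $\CC$. It takes $\{|z|>1\}\cup\{\infty\}$ onto the disk removed from $\partial V$. Hence it takes $D$ onto the rest of $\partial V$, with the two punctures filled in, and on the unit circle it is the gluing map. We use $F$ to identify the boundaries in (1). Its Beltrami coefficient on $D$ is $q'(\bar z)$, which gives (3).
\end{proof}

\subsection{Adding many arcs}

\begin{proposition}\label{prop:conformal}
Every infinite pair is approximated by conformal pairs. These are obtained by deforming $N'$ and successively adding arcs as in Lemma \ref{lem:cell}, at least two on each boundary component.
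\end{proposition}

\begin{proof}
Using $f$, regard $X_0=\partial N$ and $X'=\partial N'-\ba$ as points of the Teichm\"uller space $\mathcal T$ of $\partial N$, with metric $d=\frac12\log K$. We may treat the components of the boundary one at a time. Fix a compact set $Z\subset N$ and disjoint horoball neighborhoods of the rank one cusps, chosen to show that the pair is long if it is. Fix $0<\tau\le1/100$.

We construct manifolds $N_0=N,N_1,N_2,\dots$, each obtained from the last by adding finitely many arcs with $|t|^2=3\tau$. Let $X_j\in\mathcal T$ be the surface obtained from $\partial N_j$ by filling in the punctures of all added arcs. We claim that if $d(X_j,X')\ge2\tau$, then we can arrange
\begin{equation}\label{eq:step}
d(X_{j+1},X')\le d(X_j,X')-\tau/2,
\end{equation}
without disturbing $Z$ or any horoball neighborhood chosen so far.

The Teichm\"uller map $X_j\to X'$ has Beltrami coefficient $k\mu$, where $k\ge\tau$, and $\mu$ is continuous and of modulus $1$ away from a finite set. The point $[\tau\mu]$ lies on the geodesic from $X_j$ to $X'$, so
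\begin{equation}\label{eq:geodesic}
d([\tau\mu],X')\le d(X_j,X')-\tau .
\end{equation}

Choose an open fundamental region in $\CC$ for $\partial N_j$ with boundary of measure zero. Consider the closed round disks in this region on which $\mu$ varies by at most $\tau$, and whose half balls project into the complement of $Z$ and of the horoball neighborhoods. The sets to be avoided are closed in $\overline{N_j}$ and miss $\partial N_j$. So at almost every point, all sufficiently small disks qualify. By Vitali's covering theorem, there is a sequence of disjoint such disks $D_1,D_2,\dots$ covering almost all of the region.

Apply Lemma \ref{lem:cell} to each of $D_1,\dots,D_m$, after translating and scaling it to be the unit disk. For the disk with center $z_i$, choose $t$ with $-t^2/3=\tau\mu(z_i)$. Let $\nu_m$ be the resulting Beltrami coefficient on $X_j$. Let $\nu_m'$ equal $\tau\mu$ on $D_1\cup\dots\cup D_m$ and zero elsewhere. Then
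\[
\|\nu_m-\nu_m'\|_\infty\le 9\tau^2+\tau^2,
\qquad\text{so}\qquad
d([\nu_m],[\nu_m'])\le 20\tau^2\le\tau/5 .
\]
By Theorem \ref{thm:qc}(3), $[\nu_m']\to[\tau\mu]$. Together with \eqref{eq:geodesic}, this gives \eqref{eq:step} for large $m$, and proves the claim.

The gain in \eqref{eq:step} does not depend on $j$. So after finitely many steps we have $d(X_j,X')<2\tau$. Add two more small arcs on each component, with the same value of $|t|$. Call the resulting manifold $N_\tau$, and the corresponding point $X_\tau\in\mathcal T$. Then $d(X_\tau,X')\le4\tau$.

Deform $N'$ by the Teichm\"uller map $X'\to X_\tau$, extended over the endpoints of $\ba$, to obtain $N_\tau'$. The composition
\[
\overline{N_\tau}\to\overline N\to\overline{N'}\to\overline{N'_\tau}
\]
is a homeomorphism onto the complement of the old and the new arcs. After an isotopy of $f$ in a collar, which leaves the old arcs in place, it is conformal on the boundary. Thus we have a conformal pair.

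The manifold $N_\tau$ contains isometric copies of $Z$ and of the original horoball neighborhoods. The new cusps have further disjoint neighborhoods, with meridians of length $\pi/(2\sqrt{3\tau})$. Now let $\tau\to0$ and let $Z$ exhaust $N$. This gives (A2), and the part of (A1) concerning $N$. The rest of (A1), and (A3), involve only $N'$ and the old arcs, and follow from Lemma \ref{lem:deform}.
\end{proof}

\subsection{Joining the arcs}

\begin{proposition}\label{prop:join}
Every infinite pair is approximated by conformal pairs in which $\ba$ is a single arc, and $\partial N$ is connected with negative Euler characteristic.
\end{proposition}

\begin{proof}
It is enough to approximate a pair given by Proposition \ref{prop:conformal}. Orient its arcs and list them as $a_1,\dots,a_k$, with the added arcs first. We will join the end of each $a_i$ to the start of $a_{i+1}$. Shrink the horoball neighborhoods so that all meridians have the same length, greater than $L$ if the pair is long.

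At each puncture $p$ to be used, normalize the meridian to be $z\mapsto z+1$, with $p$ at the upper end of the cylinder. Let $E_p\subset\overline N$ be the image of the region $\{\Imag z>h\}$ of $\HH^3\cup\Omega$. For large $h$, these regions embed modulo the meridian, are disjoint, and miss any given compact set. Moreover $\{\Imag z>h\}$ meets only one of our horoballs, the one at infinity, because the others have bounded diameter and are centered in a strip.

Cut off the regions $E_p$. For each two punctures to be joined, glue the resulting totally geodesic annuli by
\[
(z',y')=(2ih-z,\,y).
\]
The gluings match up the horospherical annuli. We obtain a complete, geometrically finite manifold with a single rank one cusp, and the old horoball neighborhoods form an embedded neighborhood of this cusp with the same meridian length. The boundary is connected, since every old component carried both ends of an added arc, and it has negative Euler characteristic. In the coordinates $w=e^{2\pi iz}$ at the punctures, the gluing is $ww'=\rho^2$ along the circles of radius $\rho=e^{-2\pi h}$.

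Now consider $N'$. At each corresponding endpoint of $\ba$, choose a M\"obius coordinate $\zeta$ in which the conformal map $f$ is $\zeta=w+O(w^2)$. We may assume $\ba$ is vertical near this endpoint. Cut off the half balls over $\{|\zeta|\le\rho\}$, and glue the hemispheres in pairs by $\zeta\zeta'=\rho^2$. This gives a geometrically finite manifold, in which the arcs join to form one arc.

Using a cutoff function on $\{2\rho\le|w|\le3\rho\}$, change $f$ so that $\zeta=w$ on $\{|w|\le2\rho\}$. Its dilatation is then $1+O(\rho)$. After an isotopy in the interior, $f$ carries each $E_p$ to the half ball minus its axis and respects the gluings. So it defines a new pair.

Suppose the original pair is entangled. We may assume $\beta$ misses all endpoints of lifts of $\ba$. Then for small $\rho$ it misses the lifts of the disks we removed, so it lies in the new domain of discontinuity. The new universal cover is a tree of copies of the old one, glued along the hemispheres, and no lifted arc returns to a hemisphere it has crossed. Hence the new lifts containing $\alpha_1$ and $\alpha_2$ differ from them only inside the small half balls at their ends. Thus (E1) and (E2) hold, with the same $\beta$, for all small $\rho$.

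Finally, deform the filled manifold, with dilatation $1+O(\rho)$, to make the pair conformal. As $\rho\to0$, the normalized conjugacies tend to the identity and the bilipschitz constants tend to $1$. So (A1) and (A3) follow as in Lemma \ref{lem:deform}, and we have already checked (A2).
\end{proof}

\section{Circle packings and doubles}\label{sec:packing}

\subsection{Right angled structures}

Let $X$ be a surface of finite type. Take a simplicial triangulation of its compactification in which every puncture is a vertex and no two punctures are adjacent. Draw a closed topological disk about each vertex, so that two disks touch, at a single point, exactly when their vertices are adjacent. We call this a \emph{pattern} on $X$. As for augmented links, we call the disks \emph{white}, and the triangular interstices between them \emph{shaded}. The disks about punctures are \emph{end disks}, and the other white disks are \emph{ordinary}.

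An interstice between three mutually tangent round disks lies in a \emph{dual disk}, whose boundary circle passes through the three points of tangency.

\begin{lemma}\label{lem:packing}
Let $N$ be geometrically finite, with a pattern on its connected boundary. Let $Q$ be $\overline N$ minus the points of tangency. Then $Q$ has a complete hyperbolic metric of finite volume in which the white and shaded faces are totally geodesic and meet at right angles.

Attaching a collar to $Q$ gives a geometrically finite manifold whose Kleinian manifold is homeomorphic to $\overline N$, and on whose boundary the white disks are round. The universal cover of $Q$ is the complement in $\HH^3$ of the open half spaces over the lifted white disks and their dual disks.
\end{lemma}

The proof is postponed to Section \ref{sec:hyp}. We first find patterns that nearly preserve both structures in a conformal pair.

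\subsection{Hexagonal patterns}\label{sec:hex}

Let $\Pi$ be a conformal pair with $\ba\neq\emptyset$, such that $X=\partial N$ is connected and has negative Euler characteristic.

By Strebel's theorem \cite[Section 23]{strebel}, $X$ has a conformal singular flat metric in which it is a union of half-infinite cylinders, one for each puncture, glued along a finite metric graph. A small change in the edge lengths changes $X$ by a map of small dilatation. So after deforming both $N$ and $N'$, which Lemma \ref{lem:deform} allows, we may assume the edge lengths are rational. Rescale to make them integers.

Tile each cylinder by rows of equilateral triangles of side $1/n$, so that the vertices of the graph are vertices of the tiling, and keep the first $n^2$ rows. Place a disk of radius $1/(2n)$ at each vertex. In each cylinder, let the end disk be the part above the closed geodesic tangent to the top row of disks. For large $n$ this is a pattern on $X$, which we call the \emph{model}. The degrees of its ordinary disks are bounded independently of $n$.

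The map $f$ carries the model to a pattern on $\partial N'$, where we continue to speak of end disks. Lemma \ref{lem:packing} gives right angled manifolds $Q_n\subset N_n$ and $Q_n'\subset N_n'$.

\begin{lemma}\label{lem:converge}
The manifolds $N_n$ and $N_n'$ are vanishing sequences of deformations of $N$ and $N'$, by maps that carry the model to the circle packings.
\end{lemma}

\begin{proof}
We use two results of Rodin and Sullivan \cite{rs} on round disks in $\CC$ with disjoint interiors. By the ring lemma, if a cycle of at most $d$ tangent disks surrounds the unit disk, then each has radius at least $r(d)>0$. By the hexagonal packing lemma, if a disk is surrounded by $m$ generations of a combinatorially hexagonal packing, then the ratios of its radius to those of its neighbors tend to $1$ as $m\to\infty$, uniformly over such packings.

We define $\psi_n\colon X\to\partial N_n$. On each interstice, use the M\"obius transformation that matches the three corners. This determines $\psi_n$ on the boundary of each white disk.

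Consider an ordinary disk, and lift the corresponding disk of the packing to the domain of discontinuity. Normalize so that it is the unit disk, with $\infty$ in an interstice outside the generations about it under consideration. By the ring lemma, the curvatures of its neighbors lie in a fixed compact interval. The M\"obius map on each adjacent interstice depends continuously on two of these curvatures, up to rotation, and the model has only finitely many local shapes up to scale. So the boundary map is uniformly bilipschitz after scaling, and its radial extension is uniformly quasiconformal. If the disk is surrounded by many hexagonal generations, then the boundary map is nearly a similarity, and the dilatation is close to $1$.

It remains to extend over an end disk. Let $U\subset X$ be the flat cylinder of height $1$ just below it. Exponentiating in both source and target, we may take the end disk to be the punctured unit disk. Then $\psi_n$ is a uniformly quasiconformal embedding of a fixed annulus $U=\{1\le|w|<R\}$ into $\CC$, preserving the unit circle. By reflection it extends to $\{1/R<|w|<R\}$. So its restriction to the unit circle is uniformly quasisymmetric, and extends to a uniformly quasiconformal map of the disk fixing $0$; see \cite{aim}.

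The same construction gives $\psi_n'\colon\partial N'\to\partial N_n'$. In the last step we use, in the target, a M\"obius coordinate in which the end disk is the unit disk and $\infty$ is outside the image of $U$.

These maps respect the patterns, so they extend to homeomorphisms of Kleinian manifolds, and Theorem \ref{thm:qc}(2) applies. At any point of $X$ other than a vertex of the graph, the number of surrounding hexagonal generations tends to infinity. Thus the Beltrami coefficients tend to zero almost everywhere.
\end{proof}

\begin{lemma}\label{lem:small}
\begin{enumerate}
\item For $N_n'$, the spherical diameters of the lifted white disks and interstices tend to zero uniformly.
\item For $N_n$, normalize a meridian to be $z\mapsto z+1$. Two lifted end disks are half planes, and they recede to infinity. The Euclidean diameters of all other lifted white disks tend to zero uniformly.
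\end{enumerate}
\end{lemma}

\begin{proof}
It is enough to prove the corresponding statements for the model. For (1), this is because the conjugacies tend uniformly to the identity. For (2), they do so on horizontal strips, and they are uniformly equicontinuous on $\CC$, being uniformly quasisymmetric and commuting with $z\mapsto z+1$.

On the compact surface $\partial N'$, the diameters of the pieces of the model tend to zero. The spherical derivatives of the elements of a Kleinian group are uniformly bounded on compact subsets of its domain of discontinuity. This gives (1).

For (2), the flat metric of $X$ is comparable to $|dz|$ outside a horizontal strip, so the claim holds there. Within the strip, after translating, it is enough to bound spherical diameters. The ordinary disks become uniformly small in the Poincar\'e metric of $X$, and the Poincar\'e metric of $\Omega$ dominates a multiple of the spherical metric. For the end disks, fix neighborhoods of the punctures that lift to disjoint open round disks. Only finitely many of these lifts exceed a given spherical diameter, and each shrinks to a point as the neighborhoods shrink. Since the end disks eventually lie in any given neighborhoods, (2) follows.
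\end{proof}

\subsection{Doubling}

Double $Q_n$ along its white faces. The shaded faces become totally geodesic 3--punctured spheres. There is an even number of them, as a closed surface has an even number of triangles. Glue them in pairs by any orientation reversing isometries. The two boundary curves of each horospherical annulus have equal length, so the cusps close up, and we obtain a complete hyperbolic manifold $M_n$ of finite volume.

Do the same to $Q_n'$, with the same pairing of spheres and of punctures, to obtain $Y_n$. Since $Q_n$ is homeomorphic to $Q_n'-\ba$, the manifold $M_n$ is the complement in $Y_n$ of the double of $\ba$.

\begin{proposition}\label{prop:double}
For $\Pi$ as in Section \ref{sec:hex}, the manifolds $M_n$ and $Y_n$ form finite pairs approximating $\Pi$.
\end{proposition}

\begin{proof}
By Lemmas \ref{lem:deform} and \ref{lem:converge}, the infinite pairs formed by $N_n$ and $N_n'$ approximate $\Pi$.

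The dual circle of three mutually tangent circles of radii $r_1,r_2,r_3$ has radius
\[
\sqrt{\frac{r_1r_2r_3}{r_1+r_2+r_3}}\le\sqrt{r_1r_2},
\]
where we allow $r_3=\infty$. So the dual disks also become small in Lemma \ref{lem:small}. Hence any compact subset of $\HH^3$ eventually lies in the universal covers of $Q_n$ and $Q_n'$. This gives (A1).

Suppose $\Pi$ is long. By the proof of Lemma \ref{lem:deform}, there is a fixed $\lambda>L$ such that, for large $n$, the manifold $N_n$ has disjoint horoball neighborhoods with meridians of length $\lambda$. In the normalization of Lemma \ref{lem:small}(2), the horoball $\{y\ge1/\lambda\}$ eventually meets no face of the universal cover of $Q_n$ except the two vertical ones. So the part of it in $Q_n$ doubles to an embedded cusp of $M_n$. The cusp torus is rectangular. One side is the meridian, of length $\lambda$, and the length of the other tends to infinity. This gives (A2).

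In $\overline{N_n'}$, a lifted arc consists of an arc $\sigma$ in the universal cover of $Q_n'$, together with unknotted arcs in the half balls over two end disks. These two disks have disjoint closures. The corresponding lift of the doubled arc in $Y_n$ is the orbit of $\sigma$ under the group generated by reflections in the two hemispheres. Thus its holonomy is loxodromic, and apart from $\sigma$ it lies inside the two half balls.

Suppose $\Pi$ is entangled. Transport $\beta$ and its null-homotopy to $N_n'$, as in Lemma \ref{lem:deform}. The four half balls at the ends of the two lifts shrink to the original endpoints, so they eventually miss the image of $\beta$. Each half ball minus its arc retracts to the bounding hemisphere minus a point. We may therefore push the null-homotopy out of the four half balls. It then misses the lifts of the doubled arcs, so (E1) holds in $Y_n$. The endpoints of these lifts lie in the four end disks, so (E2) holds for large $n$. This gives (A3).
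\end{proof}

\subsection{Hyperbolicity}\label{sec:hyp}

\begin{proof}[Proof of Lemma \ref{lem:packing}]
From $\overline N$, cut off a small half ball at each vertex of the triangulation that is not a puncture, and a region $E_p$, as in Proposition \ref{prop:join}, at each puncture. Double along the resulting totally geodesic faces. This gives a geometrically finite manifold with no rank one cusps. Let $W$ be its Kleinian manifold, compactified by a torus at each cusp.

The edges of the triangulation double to disjoint curves that cut the conformal boundary into pairs of pants. The curve from an edge $vw$ meets the faces at $v$ and $w$ once each, and meets no other face. By considering intersection numbers with the faces, we see that these curves are primitive, and that no two are freely homotopic with either orientation. One of $v,w$ is not a puncture, and its face misses the cusp tori, so the curve is not parabolic.

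Thus the curves and the cusp tori give pairwise non-conjugate maximal abelian subgroups of a torsion-free Kleinian group. Such a family is malnormal. Hence $W$ is a pared manifold, with paring locus $P$ consisting of the cusp tori and annuli about the curves. By Thurston's hyperbolization theorem \cite{morgan}, it has a geometrically finite structure with parabolic locus $P$. The components of $\partial W-P$ are 3--punctured spheres, and there are more than two of them. So the convex core is a copy of $W-P$ with totally geodesic boundary and finite volume.

Now $W-P$ is the double of $Q$ along its white faces. Doubling again gives a finite volume hyperbolic manifold with a smooth action of $(\ZZ/2)^2$, whose quotient is $Q$. By equivariant geometrization, such an action preserves a complete hyperbolic metric; see \cite{blp, dl, kapovich}. The fixed surfaces of the two reflections are then totally geodesic and orthogonal. This gives the metric on $Q$.

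Each shaded face is an ideal triangle. Attach to it the set of points of a half space that project orthogonally to the triangle. This set meets the sphere at infinity in an interstice, and its three sides extend the adjacent white faces. Each white face has now become a complete plane or, at a puncture, the quotient of a plane by a parabolic. Attach to it a half space, or the corresponding quotient. The result is a complete manifold whose conformal boundary is packed by round disks in the given pattern, and it has the stated properties.
\end{proof}

\section{Length does not control the geometry of a filling}\label{sec:main}

\begin{theorem}\label{thm:approx}
Every infinite pair $(N,N',\ba,f)$ is approximated by finite pairs in which the link is a knot, and the only cusps of the filled manifold are those coming from $N'$.
\end{theorem}

\begin{proof}
By Propositions \ref{prop:join} and \ref{prop:double}, the pair is approximated by finite pairs $M=Y-K$, where $K$ is a knot. Fix one of these. The manifold $Y$ has extra cusps, coming from the points of tangency and from the mirror images of the cusps of $N'$. Fill them, in both $M$ and $Y$, along the same slopes.

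As these slopes tend to infinity, the fillings are hyperbolic and converge geometrically to $M$ and $Y$, with convergence of holonomies, developing maps, and the remaining cusp tori \cite{thurston}. This gives (A1) and (A2). A lift of $K$ is the orbit of a compact arc under a loxodromic element. Both the arc and the element converge. So the new lift lies in a small Euclidean neighborhood of the old one and has nearby endpoints, which gives (A3).
\end{proof}

\subsection{Cores that are not geodesics}

\begin{lemma}\label{lem:seed}
There is a long, entangled infinite pair in which $N'=\HH^3$ and $\ba$ is a trivial tangle of two arcs.
\end{lemma}

\begin{proof}
Take two geodesics with disjoint closures in $B$. They form a rational tangle. Exactly one isotopy class of essential simple closed curves on the 4--punctured sphere bounds a disk in their complement, and by Dehn's lemma no other is null-homotopic there. Infinitely many classes separate the ends of one geodesic from the ends of the other. Let $\beta$ be such a curve that is not null-homotopic.

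Join each pair of endpoints by an arc in $\widehat\CC-\beta$, and push these two arcs slightly into $B$ to obtain $\ba$. Then $\beta$ bounds a disk in $B-\ba$, so (E1) and (E2) hold.

Let $N$ be obtained from $\HH^3$ by applying Lemma \ref{lem:cell} to two disjoint disks, with $\pi/(2|t|)>L$. Then $\overline N$ is the complement of a trivial tangle of two arcs in a ball, as is $B-\ba$. Any orientation preserving homeomorphism between them gives the required pair.
\end{proof}

\begin{theorem}\label{thm:core}
For every $L$ there is a finite volume hyperbolic 3--manifold $M$ with one cusp, and a slope $s$, with the following properties.
\begin{enumerate}
\item Every slope has length greater than $L$ on the maximal cusp of $M$.
\item The filling $M(s)$ is hyperbolic, but its core is not a geodesic in any hyperbolic metric on $M(s)$. In particular, the core is not isotopic to a geodesic.
\end{enumerate}
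\end{theorem}

\begin{proof}
Apply Theorem \ref{thm:approx} to the pair of Lemma \ref{lem:seed}. We obtain a closed hyperbolic manifold $Y$ and a knot $K\subset Y$, such that $M=Y-K$ and $Y$ form a long, entangled pair. This gives (1). Let $s$ be the meridian of $K$, so that $Y=M(s)$.

Suppose $K$ is a geodesic in some hyperbolic metric. By Mostow rigidity, there is a homeomorphism of $Y$, homotopic to the identity, that takes $K$ to a geodesic of the given metric. It has a lift at bounded distance from the identity, which extends to a homeomorphism of $B$ fixing $\widehat\CC$ pointwise. This homeomorphism fixes $\beta$ and takes each $\alpha_i$ to $\alpha_i^*$. Then (E1) contradicts (E2).
\end{proof}

\begin{corollary}
There is no constant $L$ such that every filling of a one-cusped hyperbolic 3--manifold along a slope of length greater than $L$ can be reached by a cone deformation along its core. Indeed, hyperbolic Dehn surgery space, as defined in \cite{hk:shape}, can omit primitive integral classes of arbitrarily large length.
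\end{corollary}

\begin{proof}
A structure with Dehn surgery coefficient $s$, and in particular a cone structure of angle $2\pi$, completes to a smooth hyperbolic metric on $M(s)$ in which the core is a geodesic.
\end{proof}

\subsection{Prescribing both geometries}

\begin{theorem}\label{thm:any}
Let $N$ and $N'$ be geometrically finite hyperbolic 3--manifolds of infinite volume without rank one cusps, and let $f\colon\overline N\to\overline{N'}$ be an orientation preserving homeomorphism. Let $Z\subset N$ be a compact submanifold, and let $\epsilon,L>0$.

Then there is a finite volume hyperbolic manifold $M$, having the cusps of $N$ and one more, and a slope $s$ of length greater than $L$ on the additional cusp, such that $M(s)$ is hyperbolic and there are $(1+\epsilon)$--bilipschitz embeddings
\[
\iota\colon Z\to M,\qquad \iota'\colon f(Z)\to M(s),
\]
with $\iota$ and $\iota'f$ homotopic in $M(s)$.
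\end{theorem}

\begin{proof}
The data $(N,N',\emptyset,f)$ form an infinite pair, which is long because it has no arcs. Apply Theorem \ref{thm:approx}.
\end{proof}

\begin{corollary}
Let $\epsilon,L>0$.
\begin{enumerate}
\item Given $a,b>0$, there are a one-cusped hyperbolic manifold $M$ and a slope $s$ of length greater than $L$, such that some closed geodesic of $M$ has length within $\epsilon$ of $a$, while its geodesic representative in $M(s)$ has length within $\epsilon$ of $b$.
\item Given two marked Euclidean tori, there are a two-cusped hyperbolic manifold $M$ and a slope $s$ of length greater than $L$ on one cusp, such that the shape of the other cusp is within $\epsilon$ of the first torus in $M$, and within $\epsilon$ of the second in $M(s)$.
\end{enumerate}
\end{corollary}

\begin{proof}
In Theorem \ref{thm:any}, take $N$ and $N'$ to be quotients of $\HH^3$ by cyclic loxodromic groups for (1), and by rank two parabolic groups for (2). Take $Z$ to carry the fundamental group. As the bilipschitz constants tend to $1$, the holonomies converge.
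\end{proof}

\subsection{Generalized augmented links}

Recall that a generalized augmented link without half twists \cite{purcell:slope} consists of knotting strands embedded in the projection plane, and crossing circles bounding disjoint disks that are preserved by reflection in that plane. It is fully augmented if each disk meets the strands twice.

\begin{theorem}\label{thm:link}
For every $L$ there is a hyperbolic generalized augmented link $J\cup C_1\cup\dots\cup C_k$ in $S^3$ with the following properties. The $C_i$ are crossing circles whose meridians have length greater than $L$ on disjoint cusps. The link $J$ is hyperbolic and fully augmented. The link $C_1\cup C_2$ is not isotopic in $S^3-J$ to a union of geodesics.
\end{theorem}

\begin{proof}
Apply Propositions \ref{prop:conformal} and \ref{prop:double} to the pair of Lemma \ref{lem:seed}, without joining the arcs. Then $Q_n'$ is the right angled ideal polyhedron of a circle packing of the sphere. The graph dual to the triangulation is trivalent and has no bridges, so by Petersen's theorem it has a perfect matching. Glue each matched pair of shaded faces by folding at their common vertex. Then $Y_n$ is the complement of a fully augmented link $J$, with the white faces forming the projection plane and the shaded faces forming the crossing disks \cite[Section 2]{purcell:fal}.

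Each added arc is unknotted in a half ball missing the earlier arcs. So together the arcs form a trivial tangle in $Q_n'$, and cobound disjoint disks with its boundary. These disks can be isotoped off the crossing disks of $J$. Doubling them gives disjoint crossing disks for the doubled arcs $C_1,\dots,C_k$. Thus $M_n$ is the complement of a generalized augmented link.

For large $n$ the pair is long and entangled, and the entangled lifts belong to the doubles $C_1,C_2$ of the two original arcs. An isotopy of $C_1\cup C_2$ extends to a compactly supported isotopy of $S^3-J$, whose lift moves points a bounded distance. So the proof of Theorem \ref{thm:core} applies.
\end{proof}

\begin{remark}
For large $L$, the manifolds of Theorem \ref{thm:core} cannot be knot complements in $S^3$, and neither can any other one-cusped examples with a long slope and a non-geodesic core. The meridian of a knot has length at most $6$, so any other slope satisfies $A\le6\,\ell(s)$. Hence $\ell(s)\ge339$ implies that the normalized length exceeds $7.515$, and \cite{hk:univ} applies.

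In general, the length needed to guarantee a geodesic core is at most $7.515\sqrt A$, and Theorem \ref{thm:core} shows that it is unbounded as $A$ grows. Our construction does not determine its rate of growth.
\end{remark}

\end{document}
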